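\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\OO}{{\cal O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\mct}{mct}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\begin{center}
\large\bf Fano-Mori fibre spaces: a criterion of birational superrigidity\\
and counterexamples to the $K$-condition conjecture
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
We study Fano-Mori fibre spaces $V\to S$ with a birationally superrigid general fibre, all fibres of which have global log canonical threshold at least one. We show that $V/S$ is birationally superrigid if and only if the mobile $K$-condition holds after every birational modification of the base. For a large class of complete intersections of codimension two in split projective bundles this criterion becomes one explicit inequality. The modifications can not be omitted: there are non-singular fibre spaces over Grassmannians that satisfy the $K$-condition, have only divisorially canonical fibres and are not birationally rigid. This disproves a conjecture of Pukhlikov. If only the general fibre is assumed to be superrigid, the $K$-condition does not even imply non-rationality.

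Bibliography: 23 items.
\end{quote}

AMS classification: 14E05, 14E07, 14E30

Key words: Mori fibre space, birational rigidity, $K$-condition, log canonical threshold, complete intersection.

\section*{Introduction}

{\bf 0.1. The main result.} The ground field is $\CC$. As in \cite{P2}, a {\it Fano-Mori fibre space} is a surjective morphism $\pi\colon V\to S$ of projective varieties with the following properties. The base $S$ is non-singular, rationally connected and of positive dimension. The variety $V$ is factorial and terminal. All fibres $F_s$ are irreducible, reduced and of the same dimension $M\geqslant 3$. Finally, $-K_V$ is $\pi$-ample and $\Pic V={\mathbb Z}K_V\oplus\pi^*\Pic S$.

Let $\pi'\colon V'\to S'$ be another fibration with positive-dimensional fibres. A birational map $\chi\colon V\dashrightarrow V'$ is {\it fibre-wise} if $\pi'\circ\chi=\beta\circ\pi$ for a rational map $\beta\colon S\dashrightarrow S'$. We call $V/S$ {\it birationally rigid} if every $\chi$ onto a Mori fibre space is fibre-wise with $\beta$ birational, and {\it birationally superrigid} if in addition $\chi$ is always biregular on the generic fibre. Mori fibre spaces are understood in the usual sense, as in \cite{P3}: $V'$ is $\QQ$-factorial and terminal, and $S'$ is normal. We call $V'/S'$ a {\it rationally connected fibre space} if $V'$, $S'$ are non-singular and projective, and both $S'$ and the general fibre are rationally connected.

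We use two conditions on the fibres.

(F1) For {\it every} $s\in S$ we have $\lct(F_s)\geqslant 1$: the fibre is normal, and $(F_s,\frac1nD)$ is log canonical for all $n\geqslant1$ and $D\in|-nK_{F_s}|$.

(F2) For {\it general} $s\in S$ we have $\mct(F_s)\geqslant 1$: the pair $(F_s,\frac1n\Sigma)$ is canonical for every mobile (that is, without fixed components) linear system $\Sigma\subset|-nK_{F_s}|$.

Both hold if the fibres are {\it divisorially canonical}, which means that all the pairs $(F_s,\frac1nD)$ are canonical.

A {\it modification of the base} is a birational morphism $\sigma\colon S^+\to S$ from a non-singular projective variety. It defines the fibration $\pi_+\colon V^+=V\times_SS^+\to S^+$.

{\bf Definition 0.1.} The fibre space $V/S$ satisfies

--- the {\it $K$-condition}, if $Y$ is pseudoeffective whenever $|-nK_V+\pi^*Y|$ is non-empty, $n\geqslant1$;

--- the {\it mobile $K$-condition}, if $Y$ is pseudoeffective whenever $|-nK_V+\pi^*Y|$ is non-empty and mobile, $n\geqslant1$;

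--- the {\it birational $K$-condition}, if $V^+/S^+$ satisfies the mobile $K$-condition for every modification of the base.

Pukhlikov \cite[Theorems 0.1 and 1.2]{P2} proved that a fibre space which is stable under modifications of the base is birationally superrigid under three assumptions:

(i) $\lct(F_s)\geqslant1$ and $\mct(F_s)\geqslant1$ for all $s$;

(ii) the $K$-condition;

(iii) for curves $C$ in any family of irreducible rational curves sweeping out $S$, no positive multiple of $-(K_V\cdot\pi^{-1}(C))-F$ is effective, where $F$ is the class of a fibre.

In the later version \cite[Theorem 0.2]{P3}, (ii) is the mobile $K$-condition and (iii) is imposed on curves of any genus. We replace these sufficient conditions by a necessary and sufficient one.

{\bf Theorem 0.1.} {\it For a Fano-Mori fibre space $V/S$ satisfying {\rm (F1)} and {\rm (F2)}, the following are equivalent:

{\rm (a)} $V/S$ is birationally superrigid;

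{\rm (b)} $V/S$ is birationally rigid;

{\rm (c)} $V/S$ satisfies the birational $K$-condition.

If they hold, then every birational map of $V$ onto a rationally connected fibre space is fibre-wise.}

For a curve $C\subset S$ let $V_C$ be the pull back of $V$ to the normalization of $C$.

{\bf Corollary 0.1.} {\it Assume {\rm (F1)} and {\rm (F2)}. Let $C$ run through the general members of all families of irreducible curves sweeping out $S$. Each of the following conditions implies that $V/S$ is birationally superrigid:

{\rm (1)} $V/S$ satisfies the mobile $K$-condition, and no $V_C$ carries a mobile system of numerical class $-nK_V+bF$ with $n\geqslant1$ and $b<-n$;

{\rm (2)} for some nef $\pi$-ample class $H$ and all $C$ we have $(K_V^2\cdot H^{M-1}\cdot\pi^{-1}(C))\leqslant0$.}

Thus in (ii) and (iii) only mobile systems matter. For the restriction to rational curves see Remark 1.1.\vspace{0.3cm}

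{\bf 0.2. Complete intersections of codimension two.} Let $d_2\geqslant d_1\geqslant2$, $d_2\geqslant27$ and $M=d_1+d_2-2$. Put
$$
c(d_1,d_2)=\begin{cases}\frac12(M^2-17M+64),& d_1\neq3,\\ \frac12(M^2-19M+82),& d_1=3.\end{cases}
$$
This number is always at least 167. We use the following fact \cite[Theorems 0.2 and 0.3]{P2}: outside a subset of codimension at least $c(d_1,d_2)$, a pair of forms of degrees $d_1,d_2$ defines a divisorially canonical factorial terminal complete intersection of codimension 2 in $\PP^{M+2}$.

Let $h$ be a base point free class on $S$, and let $w_1\geqslant\dots\geqslant w_{M+3}\geqslant0$ and $l_1,l_2\geqslant0$ be integers. Put $w=\sum w_i$ and $l=l_1+l_2$. On the bundle
$$
X=\Proj\Sym\bigl(\OO_S(w_1h)\oplus\dots\oplus\OO_S(w_{M+3}h)\bigr)
$$
with the tautological class $H$, consider a complete intersection $V$ of two divisors of classes $d_jH+l_jh$, $j=1,2$. (We omit pull back symbols when this causes no confusion.) Assume that $V/S$ is a Fano-Mori fibre space satisfying (F1) and (F2). This is true for a general $V$ if $\dim S<c(d_1,d_2)$, see Lemma 2.1.

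{\bf Theorem 0.2.} {\it Let $l\geqslant4$. Then $V/S$ is birationally superrigid if and only if the class $K_S+(w+l-w_2)h$ is pseudoeffective.}

{\bf Example 0.1.} Take $S=\PP^m$ with $4\leqslant m<c(d_1,d_2)$ and the hyperplane class $h$. Let $l=4$, $w_1\geqslant m-3$ and $w_2=0$. A general $V/S$ is birationally superrigid. However, the class $H-w_1h=-K_V-(m-3)h$ is effective, so that both (ii) and (iii) fail.

We also get a complete answer for the varieties of \cite[Example 0.1]{P2}. There superrigidity was obtained for $\sum l_j(1-1/d_j)\geqslant m+1$, and for $\sum l_j(1-1/d_j)>m$ if $H$ is not big.

{\bf Corollary 0.2.} {\it Let $1\leqslant m<c(d_1,d_2)$ and let $V\subset\PP^m\times\PP^{M+2}$ be a general complete intersection of bidegrees $(l_1,d_1)$ and $(l_2,d_2)$. Then $V/\PP^m$ is birationally superrigid if and only if $l_1+l_2\geqslant m+1$ and, up to the order of $l_1,l_2$,}
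$$
(m;l_1,l_2)\notin\{(1;1,1),\ (1;0,2),\ (2;1,2)\}.
$$

{\bf 0.3. The $K$-condition conjecture.} Conjecture 0.1 of \cite{P2} predicts that a Fano-Mori fibre space with a birationally (super)rigid general fibre, satisfying the $K$-condition, is birationally (super)rigid, and that all its birational maps onto rationally connected fibre spaces are fibre-wise. It would imply that (iii) is superfluous. The conjecture is false, even within the class of varieties studied in \cite{P2}.

{\bf Theorem 0.3.} {\it Let $(d_1,d_2)$ be as in Subsection 0.2 and let $k\geqslant4$ satisfy $2k^2<c(d_1,d_2)$; the value $k=4$ is always admissible. Let $S=\Gr(2,k^2+2)$, with the Pl\"ucker class $h$. There is a Fano-Mori fibre space $V/S$ such that

{\rm (1)} $V$ is non-singular, and every fibre is a divisorially canonical complete intersection of type $d_1\cdot d_2$;

{\rm (2)} if $|-nK_V+yh|\neq\emptyset$, then $y\geqslant\frac12(k-4)n$, so that the $K$-condition holds;

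{\rm (3)} $V/S$ is not birationally rigid, and $V$ has a birational map onto a rationally connected fibre space which is not fibre-wise.}

Without (F1) the conjecture fails already over a line, including its prediction that there are no rationally connected structures over a base of higher dimension.

{\bf Theorem 0.4.} {\it For every $M\geqslant3$ there is a Fano-Mori fibre space $V/\PP^1$ satisfying the $K$-condition, such that the general fibre is a non-singular birationally superrigid variety of dimension $M$ and $V$ is rational.}

Under (F1) and (F2) the mobile $K$-condition is sufficient for $\dim S=1$ by Theorem 0.1, and is not sufficient for $\dim S=2$ (Example 3.1). The smallest base in Theorem 0.3 has dimension 32. We do not determine the least dimension in which the $K$-condition itself is insufficient under (F1) and (F2).\vspace{0.3cm}

{\bf 0.4. The structure of the paper.} Theorem 0.1 and Corollary 0.1 are proved in \S1, and Theorem 0.2 and Corollary 0.2 in \S2. The counterexamples are constructed in \S\S3 and 4.\vspace{0.3cm}

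{\bf 0.5. Historical remarks.} The method of blowing up the base and then applying inversion of adjunction to a fibre is due to Pukhlikov \cite{P1,P2,P3}; our Lemmas 1.1 and 1.2 are a form of \cite[Remark 1.3 and Subsection 1.5]{P2}. Subsection 1.2 adapts the Noether-Fano argument of \cite{Co} and \cite{P2}. Over a curve similar arguments were used by Cheltsov \cite{Ch} and Krylov \cite{Kr}. The idea of testing the $K$-condition on other models of a fibration appears, for del Pezzo fibrations, in \cite{BCZ}. Cones of divisors on hypersurfaces in products of projective spaces were studied by lifting sections in \cite{Ott}. In \S2 we lift sections over an arbitrary Mori model of the base.

For del Pezzo fibrations, singular counterexamples to Grinenko's conjecture on the $K$-condition were found in \cite{BCZ,Ahm}. Their fibres are rational surfaces, so they lie outside the conjecture of \cite{P2}. Theorem 0.4 follows their idea of disguising a non-rigid fibration by fibre-wise transformations; the transformations are of the kind considered by Park \cite{Park}. Theorem 0.3 has a different source, familiar from the Grauert-M\"ulich theorem: a semistable bundle can be very unstable on lines.

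\section{The criterion of birational superrigidity}

Here $V/S$ satisfies (F1) and (F2). Subsection 1.1 contains three lemmas. Sufficiency of the birational $K$-condition is shown in Subsection 1.2, its necessity in Subsection 1.3, and Corollary 0.1 in Subsection 1.4.\vspace{0.3cm}

{\bf 1.1. Preliminary constructions.} Since $V$ is Cohen-Macaulay and $S$ is non-singular, the equidimensional morphism $\pi$ is flat. Its fibres are Gorenstein. They are also log terminal: apply (F1) to a divisor containing the centre of a given valuation. For a modification of the base, $\pi_+$ is flat and has the same fibres. Hence $V^+$ is a normal Gorenstein variety and $K_{V^+}=K_V+K_{S^+/S}$. The generic fibre is unchanged, and every prime divisor not dominating $S^+$ is a pull back. Therefore $V^+$ is factorial and $\Pic V^+={\mathbb Z}K_{V^+}\oplus\Pic S^+$.

Call a mobile system {\it flat} if its base set contains no fibre.

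{\bf Lemma 1.1.} {\it Every mobile system $\Sigma\subset|-nK_V+Y|$, $n\geqslant1$, has a flat strict transform after some modification of the base.}

{\bf Proof.} By Kawamata-Viehweg vanishing on the fibres, ${\cal R}=\pi_*\OO_V(-nK_V+Y)$ is locally free and commutes with base change. Let $\Sigma$ be given by $L\subset H^0(S,{\cal R})$ and let $I\subset\OO_S$ be the image of $L\otimes{\cal R}^*$. Choose $\sigma$ with $I\cdot\OO_{S^+}=\OO_{S^+}(-\Delta)$. Then $L$ is a space of sections of $\sigma^*{\cal R}(-\Delta)$ without common zeros. The corresponding system on $V^+$ has no fibre in its base set, and so no vertical fixed components. It is the strict transform of $\Sigma$. Q.E.D.

The same proof works on any $V^+$, and direct images of pseudoeffective classes are pseudoeffective. So it is enough to test the birational $K$-condition on flat systems.

Let $\Sigma^+\subset|-nK_{V^+}+Y^+|$ be mobile, $n\geqslant1$. Let $p\colon W\to V^+$ be a resolution on which the strict transform of $\Sigma^+$ is free, of class $D$. Then
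\begin{equation}\label{e1}
nK_W+D\sim Y^++E,\qquad E=\sum_i\bigl(n\,a(E_i,V^+)-\ord_{E_i}\Sigma^+\bigr)E_i,
\end{equation}
where the $E_i$ are the $p$-exceptional prime divisors.

{\bf Lemma 1.2.} {\it The divisors $E_i$ dominating $S^+$ have non-negative coefficients in $E$. If $\Sigma^+$ is flat, then $E\geqslant0$.}

{\bf Proof.} The restriction of $\Sigma^+$ to a general fibre is mobile, so the first claim follows from (F2). Suppose that the image of $E_i$ in $S^+$ is a proper subvariety. Take a non-singular point $s$ of this image and local parameters $z_1,\dots,z_m$ on $S^+$ at $s$, with $z_1$ vanishing on the image. Take $D^+\in\Sigma^+$ not containing $F_s$. By (F1) the pair $(F_s,\frac1nD^+|_{F_s})$ is log canonical. The subvarieties $\{z_1=\dots=z_j=0\}\subset V^+$ are normal and Gorenstein near $F_s$. Applying inversion of adjunction \cite{Kwk} to them one after another, we see that $(V^+,T+\frac1nD^+)$ is log canonical near $F_s$, where $T=\{z_1=0\}$. The centre of $E_i$ meets $F_s$ and lies in $T$. Hence
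$$
a(E_i,V^+)-\tfrac1n\ord_{E_i}D^+\geqslant\ord_{E_i}T-1\geqslant0.
$$
Q.E.D.

A {\it test curve} of a fibration with normal total space $U$ is a general complete intersection curve in a general fibre. It misses any prescribed closed subset of codimension $\geqslant2$ in $U$. So it lifts to the source of any birational contraction onto $U$ and misses the contracted divisors. Test curves sweep out a dense subset, so pseudoeffective classes are non-negative on them.

{\bf Lemma 1.3.} {\it Let $U$ be a non-singular projective variety and $P$ an ample $\QQ$-divisor such that $K_U+P$ is not pseudoeffective. There is a birational contraction $U\dashrightarrow U_1$ onto a Mori fibre space $U_1\to T$, on the test curves of which $K_U+P$ is negative. If $p\colon\widetilde U\to U$, $q\colon\widetilde U\to U_1$ is a common resolution and $P_1$ is the image of $P$, then every $q$-exceptional prime divisor has a positive coefficient in}
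\begin{equation}\label{e2}
K_{\widetilde U}-q^*K_{U_1}-(q^*P_1-p^*P).
\end{equation}

{\bf Proof.} Choose a klt boundary $\QQ$-linearly equivalent to $P$. By \cite[Corollary 1.3.3]{BCHM} some $(K_U+P)$-minimal model program ends with a $\QQ$-factorial variety $U_1$ and a $(K_{U_1}+P_1)$-negative extremal contraction of fibre type. We have $p^*(K_U+P)=q^*(K_{U_1}+P_1)+E_0$, where $E_0\geqslant0$ contains the strict transforms of all contracted divisors. The divisor (\ref{e2}) equals $E_0+K_{\widetilde U/U}$, which gives the last claim. By the negativity lemma $q^*P_1-p^*P\geqslant0$, so $U_1$ is terminal. Since $P$ is positive on the test curves, $-K_{U_1}$ is relatively ample. Q.E.D.\vspace{0.3cm}

{\bf 1.2. Sufficiency.} Assume (c). Let $\chi\colon V\dashrightarrow V'$ be a birational map onto a Mori fibre space $\pi'\colon V'\to S'$. Take a very ample system $|-n'K_{V'}+A'|$ with $A'$ ample on $S'$ ($A'=0$ if $S'$ is a point). By Lemma 1.1 its strict transform on some $V^+$ is a flat system $\Sigma^+\subset|-nK_{V^+}+Y^+|$. Here $n\geqslant1$, since $\Sigma^+$ defines a birational map, and $Y^+$ is pseudoeffective by (c).

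On a common resolution $p\colon W\to V^+$, $q\colon W\to V'$ we have (\ref{e1}) with $E\geqslant0$, and also
$$
n'K_W+D\sim_{\QQ}A'+E',
$$
where $E'$ is a combination of all the $q$-exceptional divisors with positive coefficients. Let $\Gamma,\Gamma'\subset W$ be test curves of $\pi_+$ and $\pi'$. The class $K_W$ is negative on both. The class $nK_W+D$ vanishes on $\Gamma$, and $n'K_W+D$ vanishes on $\Gamma'$. Hence
\begin{align*}
(n'-n)(K_W\cdot\Gamma)&=(A'\cdot\Gamma)+(E'\cdot\Gamma)\geqslant0,\\
(n-n')(K_W\cdot\Gamma')&=(Y^+\cdot\Gamma')+(E\cdot\Gamma')\geqslant0.
\end{align*}
It follows that $n=n'$ and $(A'\cdot\Gamma)=(E'\cdot\Gamma)=0$. So $\pi'\circ q$ contracts the curves $\Gamma$, which means that $\chi$ is fibre-wise. Moreover, $\Gamma$ misses all $q$-exceptional divisors.

Let $A$ be the pull back to $W$ of an ample class on $S^+$. As $V'/S'$ is a Mori fibre space, $A\equiv\lambda K_W+L'+E''$, where $\lambda\in\QQ$, the class $L'$ comes from $S'$ and $E''$ is $q$-exceptional. Intersecting with $\Gamma$ gives $\lambda=0$. Then $(A\cdot\Gamma')=0$, so $\chi^{-1}$ is fibre-wise as well. Thus the map of the bases is birational.

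A prime divisor on $W$ that dominates the base and is not $p$-exceptional meets $\Gamma$. Therefore, on the generic fibre of $W$, each $q$-exceptional divisor is $p$-exceptional. The generic fibres of $\pi$ and $\pi'$ both have divisor class group of rank 1, so $p$ and $q$ contract equally many divisors there. Hence $\chi$ is an isomorphism in codimension 1 between the generic fibres. It identifies their anticanonical rings, and so is biregular. This proves (c)$\Rightarrow$(a). The implication (a)$\Rightarrow$(b) is trivial.\vspace{0.3cm}

{\bf 1.3. Necessity.} Suppose that (c) fails. Let $\Sigma^+\subset|-nK_{V^+}+Y^+|$ be a flat system with $Y^+$ not pseudoeffective. In the notation of (\ref{e1}), the class $nK_W+D$ is not pseudoeffective, since its image on $V^+$ is $\pi_+^*Y^+$. Apply Lemma 1.3 to $W$ and $P=\frac1nD+A$, where $A$ is a small ample $\QQ$-divisor. We get a Mori fibre space $V'/S'$, birational to $V$, whose test curves satisfy $((nK_W+D)\cdot\Gamma')<0$. Since $E\geqslant0$,
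\begin{equation}\label{e3}
(Y^+\cdot\Gamma')<0.
\end{equation}
So the general fibre of $V'/S'$ is not contracted by the map to $S$, and (b) fails.

Finally, assume (b) and let $\chi\colon V\dashrightarrow V'$ be a birational map onto a rationally connected fibre space $V'/S'$. By \cite[Corollary 1.3.3]{BCHM}, a minimal model program over $S'$ takes $V'$ to a Mori fibre space $V''/S''$ with a morphism $S''\to S'$. The map $V\dashrightarrow V''$ is fibre-wise, hence so is $\chi$. Theorem 0.1 is proved.\vspace{0.3cm}

{\bf 1.4. Proof of Corollary 0.1.} Suppose that $V/S$ is not superrigid and take $\Sigma^+$ as in Subsection 1.3. By (\ref{e3}), the images $C^+\subset S^+$ of the curves $\Gamma'$ form a family sweeping out $S^+$ with $(Y^+\cdot C^+)<0$. Put $C=\sigma(C^+)$. As $\Sigma^+$ is flat and $C^+$ passes through a general point, $\Sigma^+$ restricts to a mobile system on $V_C$. Its numerical class is $-nK_V+bF$, where
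$$
b=(Y^+\cdot C^+)-n(K_{S^+/S}\cdot C^+)<0.
$$
Intersecting two general members with $H^{M-1}$, we get
$$
n^2(K_V^2\cdot H^{M-1}\cdot\pi^{-1}(C))\geqslant-2nb\,(-K_V\cdot H^{M-1}\cdot F)>0,
$$
so (2) fails. If $C^+$ meets a $\sigma$-exceptional divisor, then $b<-n$. Otherwise $(\sigma_*Y^+\cdot C)<0$, and the image of $\Sigma^+$ on $V$ violates the mobile $K$-condition. In both cases (1) fails. Q.E.D.

{\bf Remark 1.1.} According to the preprint \cite[Theorem 1.1]{Xu}, every klt Fano variety has a free rational curve in its non-singular locus. A general deformation of such a curve in a general fibre of $V'/S'$ misses any given subset of codimension 2, so it can replace $\Gamma'$ in (\ref{e3}). Hence Corollary 0.1 need only be checked for rational curves. We do not use this remark below.

\section{Complete intersections in split bundles}

In Subsection 2.1 we construct the fibre spaces, and in Subsection 2.2 we obtain two numerical estimates. If superrigidity fails, these estimates produce a Mori model of the base on which the fibration is defined outside codimension 4 (Subsection 2.3). There we lift sections to the ambient bundle and get a contradiction (Subsection 2.4). Corollary 0.2 is shown in Subsection 2.5.\vspace{0.3cm}

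{\bf 2.1. Construction of fibre spaces.} Let ${\cal G}$ be a globally generated bundle of rank $M+3$ on $S$, let $X=\Proj\Sym{\cal G}$ have the tautological class $H$, and let $L_1,L_2$ be base point free classes on $S$. For a complete intersection $V$ of divisors in $|d_jH+L_j|$, $j=1,2$, adjunction gives
\begin{equation}\label{e4}
K_V=-H+K_S+c_1({\cal G})+L_1+L_2.
\end{equation}
If all fibres have dimension $M$, the Koszul complex gives an exact sequence of vector bundles
\begin{equation}\label{e5}
\begin{split}
0\to\Sym^{n-d_1-d_2}{\cal G}(-L_1-L_2)&\to\bigoplus_{j=1,2}\Sym^{n-d_j}{\cal G}(-L_j)\\
&\to\Sym^n{\cal G}\to\pi_*\OO_V(nH)\to0.
\end{split}
\end{equation}
Here twists are applied after taking symmetric powers, and negative symmetric powers are zero.

{\bf Lemma 2.1.} {\it If $\dim S<c(d_1,d_2)$, then a general such $V$ is non-singular, and $V/S$ is a Fano-Mori fibre space all fibres of which are divisorially canonical.}

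{\bf Proof.} Take the closure of the exceptional set of pairs of forms from Subsection 0.2, and intersect all its translates under $GL_{M+3}\times(\CC^*)^2$. The result is an invariant closed set of codimension at least $c(d_1,d_2)$. It defines a closed subset of the same codimension in the total space of $\bigoplus_j\Sym^{d_j}{\cal G}(L_j)$. This bundle is globally generated, so its general section misses that subset. Non-singularity follows from Bertini's theorem. The Picard group is as required, because all fibres are irreducible and reduced and the Picard group of the generic fibre is generated by $H$. Q.E.D.\vspace{0.3cm}

{\bf 2.2. Numerical estimates.} Let $V$ be as in Subsection 0.2, for the moment with any $l\geqslant0$. Put $\nu=w+l$, so that $K_V=-H+K_S+\nu h$. Let $t_i\in H^0(X,H-w_ih)$ be the coordinates. The divisors $\{t_i=0\}\subset V$ contain no fibres and generate the relative Picard group, so they are prime. They are pairwise distinct, since a fibre lies in no hyperplane. Thus $t_2$ and $gt_1$, where $0\neq g\in H^0(S,(w_1-w_2)h)$, span a mobile pencil of class
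$$
H-w_2h=-K_V+\bigl(K_S+(\nu-w_2)h\bigr).
$$
By Theorem 0.1 this proves the ``only if'' part of Theorem 0.2, for all $l$.

Now let $\Sigma^+\subset|-nK_{V^+}+Y^+|$ be a flat system, $n\geqslant1$. Define a $\QQ$-divisor $B$ and an integral divisor $\Theta$ on $S^+$ by
$$
Y^+=n(K_{S^+}+B),\qquad\Theta=n(B-\nu h).
$$
Then $\Sigma^+\subset|nH+\Theta|$.

{\bf Lemma 2.2.} {\it The class $B-\frac l2h$ is nef, and $B-\frac{3l}4h$ is pseudoeffective.}

{\bf Proof.} Put $\theta=l_1/d_1+l_2/d_2\leqslant l/2$. For an irreducible curve $C\subset S^+$ we have
$$
(H^{M+1}\cdot V_C)=d_1d_2(w+\theta)(h\cdot C),\qquad(H^M\cdot F)=d_1d_2.
$$
Some member of $\Sigma^+$ does not contain $\pi_+^{-1}(C)$, and $H$ is nef. So $((nH+\Theta)\cdot H^M\cdot V_C)\geqslant0$, that is, $(B\cdot C)\geqslant(l-\theta)(h\cdot C)$. This is the first claim.

If $C$ passes through a general point, $\Sigma^+$ restricts to a mobile system on $V_C$. Then $((nH+\Theta)^2\cdot H^{M-1}\cdot V_C)\geqslant0$, that is,
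$$
(B\cdot C)\geqslant\Bigl(w+l-\frac{w+\theta}2\Bigr)(h\cdot C)\geqslant\frac{3l}4(h\cdot C).
$$
A class that is non-negative on all covering families of curves is pseudoeffective \cite{BDPP}. Q.E.D.\vspace{0.3cm}

{\bf 2.3. A Mori model of the base.} Assume that $l\geqslant4$ and that $K_S+(\nu-w_2)h$ is pseudoeffective, but $Y^+$ is not. Apply Lemma 1.3 to $S^+$ and $P=B+A$, where $A$ is a small ample $\QQ$-divisor. We get a birational contraction $S^+\dashrightarrow S_1$ onto a Mori fibre space $S_1\to T$. The index 1 will denote the image of a divisor on $S_1$. Let $\Lambda\subset|h_1|$ be the strict transform of $|h|$, and $\Xi$ its base set.

{\bf Lemma 2.3.} {\it The codimension of $\Xi$ in $S_1$ is at least 4.}

{\bf Proof.} By Lemma 2.2 the class $P-2h$ is nef. On a common resolution the negativity lemma gives $q^*P_1-p^*P\geqslant2(q^*h_1-p^*h)$, and $q^*h_1-p^*h$ is the fixed part of $q^*\Lambda$. Hence, by (\ref{e2}),
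\begin{equation}\label{e6}
a(E,S_1)>2\ord_E\Lambda
\end{equation}
for every exceptional divisor $E$ over $S_1$. This property can be checked on a log resolution, so it passes to general hyperplane sections.

Suppose that $\Xi$ has a component of codimension 2 or 3. Taking sections, we get a terminal surface or threefold on which (\ref{e6}) holds and the system $\Lambda$ of $\QQ$-Cartier divisors has a base point $o$. If $o$ is non-singular, its blow up contradicts (\ref{e6}). Otherwise $o$ is a three-dimensional terminal singularity, of index $r\geqslant1$. There is a divisor $E$ over $o$ with discrepancy $1/r$, by \cite{Kaw92} for $r>1$ and \cite{Mar} for $r=1$. The $r$-th multiple of every $\QQ$-Cartier Weil divisor is Cartier at $o$ \cite[Corollary 5.2]{Kaw88}. So $\ord_E\Lambda\geqslant1/r$, which again contradicts (\ref{e6}). Q.E.D.

Let $Z$ be the generic fibre of $S_1\to T$. Each divisor on $S_1$ is ample, numerically trivial or anti-ample on $Z$, according to its sign on the test curves. On these curves $K_{S^+}+B$ is negative, while $B$, $B-3h$ and $K_{S^+}+(\nu-w_2)h$ are non-negative, being pseudoeffective. It follows that on $Z$
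\begin{equation}\label{e7}
h_1\ \mbox{is ample},\qquad K_Z+3h_1\ \mbox{ and }\ \Theta_1+nw_2h_1\ \mbox{ are anti-ample}.
\end{equation}
If $\dim Z\leqslant2$, then $Z$ is geometrically a line or a non-singular del Pezzo surface. It contains a curve of anticanonical degree at most 3, contrary to (\ref{e7}). So $\dim Z\geqslant3$.\vspace{0.3cm}

{\bf 2.4. Lifting sections.} Put $Z^\circ=Z\setminus\Xi$.

{\bf Lemma 2.4.} {\it For every Weil divisor $L$ on $S_1$ and $i=1,2$ we have $H^i(Z^\circ,\OO(L))=0$.}

{\bf Proof.} The sheaf $\OO_Z(L)$ is Cohen-Macaulay \cite[Corollary 5.25]{KM}. By Lemma 2.3 its local cohomology along $Z\cap\Xi$ vanishes in degrees $\leqslant3$, so we may replace $Z^\circ$ by $Z$. If $L$ is nef on $Z$, then $L-K_Z$ is ample and Kawamata-Viehweg vanishing applies. Otherwise $-L$ is ample. By Serre duality \cite[Theorem 5.71]{KM} our group is dual to $H^{\dim Z-i}(Z,\OO(K_Z-L))$, which vanishes because $\dim Z-i>0$. Q.E.D.

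The coefficients of the two equations of $V$ are sections of multiples of $h$, so they give sections of the same multiples of $h_1$. On $S_1\setminus\Xi$ the divisor $h_1$ is Cartier, and over this set $q^*h_1=p^*h$. Hence the same equations define a family $\pi_1\colon V_1\to S_1\setminus\Xi$ in the bundle associated with $\bigoplus\OO(w_ih_1)$, and its pull back by $q$ agrees with the pull back of $V$. In particular, all its fibres are complete intersections of codimension 2, and (\ref{e5}) applies to it. That sequence is locally split, so it stays exact after tensoring with $\OO(\Theta_1)$. We get
$$
0\to{\cal E}_2\to{\cal E}_1\to{\cal E}_0\to{\cal R}\to0,\qquad{\cal R}=\pi_{1*}\OO(nH)\otimes\OO(\Theta_1),
$$
where each ${\cal E}_i$ is a direct sum of sheaves $\OO(\Theta_1+ah_1)$, $a\in{\mathbb Z}$.

Outside a subset of codimension $\geqslant2$, the map $S_1\dashrightarrow S^+$ is an open embedding. Since ${\cal R}$ is reflexive, every member of $\Sigma^+$ gives a section of ${\cal R}$. By Lemma 2.4 the map $H^0(Z^\circ,{\cal E}_0)\to H^0(Z^\circ,{\cal R})$ is surjective. So over $Z^\circ$ this member is cut out by a form
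$$
\sum_{|I|=n}c_It^I,\qquad c_I\in H^0\Bigl(Z,\OO\bigl(\Theta_1+({\textstyle\sum_i}I_iw_i)h_1\bigr)\Bigr).
$$
If $t^I$ is not divisible by $t_1$, then $\sum I_iw_i\leqslant nw_2$, and $c_I=0$ by (\ref{e7}). Thus $\{t_1=0\}$ is a fixed component of $\Sigma^+$, a contradiction. The birational $K$-condition holds, and Theorem 0.2 follows from Theorem 0.1.\vspace{0.3cm}

{\bf 2.5. Proof of Corollary 0.2.} Here $w=0$, and (F1), (F2) hold by Lemma 2.1. The inequality $l\geqslant m+1$ is necessary by Subsection 2.2, and for $l\geqslant4$ it is sufficient by Theorem 0.2. It remains to consider $(m,l)=(1,2),(1,3),(2,3)$. For $(m,l)=(1,3)$, Lemma 2.2 gives $\deg B\geqslant\frac94>2$, so that $V/S$ is superrigid.

In the three cases excluded in the statement, $-K_V=H$. Consider the projection $V\to\PP^{M+2}$. For $m=1$ its positive-dimensional fibres lie over the common zeros of four general forms. For $m=2$ they lie over the set where the equation linear in the base coordinates vanishes or divides the quadratic one. This set has codimension 3, and the fibres are two-dimensional only over a set of codimension 9. In each case the positive-dimensional fibres fill a subset of codimension $\geqslant2$ in $V$. So the birational part of the Stein factorization is a small contraction, and $|nH-h|$ is mobile for $n\gg0$. The mobile $K$-condition fails.

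The last case is $m=2$, $\{l_1,l_2\}=\{0,3\}$. Now $V$ is swept out by plane cubics on which $-K_V=H$ is trivial, so the $K$-condition holds. Suppose that $Y^+=n(K_{S^+}+B)$ is not pseudoeffective for some flat system. As $B$ is nef, Lemma 1.3 contracts $S^+$ onto a ruled surface or onto $\PP^2$. Let $C\subset S^+$ be the preimage of a general fibre or of a general line, respectively. Then $(h\cdot C)\geqslant1$ and
$$
\tfrac94(h\cdot C)\leqslant(B\cdot C)<-(K_{S^+}\cdot C).
$$
The right hand side is 2 in the first case, which is impossible. In the second case it is 3, so $(h\cdot C)=(h^2)=(C^2)=1$, and $C\equiv h$ by the Hodge index theorem. Then $\sigma_*Y^+$ has negative degree, contrary to the $K$-condition. Q.E.D.

\section{Counterexamples with divisorially canonical fibres}

We construct the varieties of Theorem 0.3 and check the $K$-condition in Subsection 3.1. Their second structure is found in Subsection 3.2. Subsection 3.3 gives an example over a surface.\vspace{0.3cm}

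{\bf 3.1. The construction.} Put $N=k^2+2$ and let $S=\Gr(2,N)$ be the variety of planes in $\CC^N$, with the tautological subbundle ${\cal U}$. Then $\dim S=2k^2$, $h=c_1({\cal U}^*)$ and $K_S=-Nh$. The inequality $2k^2<c(d_1,d_2)$ implies $2k<M$, so we can put
$$
{\cal G}=\Sym^k{\cal U}^*\oplus\Sym^k{\cal U}^*\oplus\OO_S^{\oplus(M+1-2k)},\qquad L_1=L_2=0.
$$
Let $V$ be general, as in Lemma 2.1. Then the claim (1) of Theorem 0.3 holds. Since $c_1({\cal G})=k(k+1)h$, the formula (\ref{e4}) gives
$$
K_V=-H+(k-2)h.
$$
The claim (2) is now the following statement with $b=y-n(k-2)$.

{\bf Proposition 3.1.} {\it If $|nH+bh|$ is non-empty on $V$, then $kn+2b\geqslant0$.}

{\bf Proof.} Let $\Omega\subset{\rm Hom}(\CC^2,\CC^N)$ be the set of injective maps. It is a principal $GL_2$-bundle over $S$. Its complement has codimension $N-1\geqslant4$. So the regular functions on $\Omega$ are polynomials, and $H^i(\Omega,\OO)=0$ for $i=1,2$. The group $GL_2$ is reductive, so for the bundle ${\cal E}_\rho$ associated with a representation $\rho$ we have
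$$
H^i(S,{\cal E}_\rho)=(H^i(\Omega,\OO)\otimes\rho)^{GL_2}.
$$
The first three terms of (\ref{e5}), twisted by $bh$, are bundles of this kind, and thus have no $H^1$ and $H^2$. Hence every section of $nH+bh$ on $V$ lifts to a section of $(\Sym^n{\cal G})(bh)$.

This bundle is a sum of direct summands of the bundles $({\cal U}^*)^{\otimes ka}\otimes(\det{\cal U}^*)^{\otimes b}$ with $0\leqslant a\leqslant n$. The action of the centre of $GL_2$ shows that a section of such a bundle is a polynomial map on $\Omega$, homogeneous of degree $ka+2b$. It is zero unless $ka+2b\geqslant0$. Q.E.D.\vspace{0.3cm}

{\bf 3.2. The second structure.} A non-zero linear form $\xi$ on $\CC^N$ is a section of ${\cal U}^*$. Its zero scheme is $\Gr(2,\ker\xi)$, a non-singular subvariety of codimension 2. Let $S^+$ be its blow up, with the exceptional divisor $e$. On $S^+$ the form $\xi$ gives a nowhere vanishing section of ${\cal U}^*(-e)$. Place its $k$-th power in each of the first two summands of ${\cal G}$. We get two sections $t_1,t_2$ of $H-ke$ on $V^+$ that restrict to independent linear forms on every fibre. They span a mobile pencil $\Sigma^+$. Since $K_{V^+}=K_V+e$,
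$$
\Sigma^+\subset|-K_{V^+}+Y^+|,\qquad Y^+=(k-2)h-(k-1)e.
$$

Let $\Pi\not\subset\ker\xi$ be a plane and $\Pi'\supset\Pi$ a three-dimensional subspace. The planes lying between $\Pi\cap\ker\xi$ and $\Pi'$ form a line on $S$ through $\Pi$. It meets the centre of the blow up at the point $\Pi'\cap\ker\xi$. The strict transforms $C$ of these lines sweep out $S^+$ and satisfy $(h\cdot C)=1$, $(e\cdot C)\geqslant1$. Hence $(Y^+\cdot C)\leqslant-1$, and $Y^+$ is not pseudoeffective. By Theorem 0.1, $V/S$ is not birationally rigid.

Let $D\in\Sigma^+$ be general. It is flat over $S^+$, and its fibres $D_s$ are hyperplane sections of the fibres $F_s$. They are normal, because the pairs $(F_s,D_s)$ are canonical. So $D$ is a normal Gorenstein variety. By adjunction $K_D$ is the pull back of $Y^+$, which is not pseudoeffective. Therefore the canonical class of a resolution of $D$ is not pseudoeffective either.

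Resolve the map $t_1/t_2$ to a morphism $W\to\PP^1$ with $W$ non-singular. We have just seen that $K_W$ is not pseudoeffective over $\PP^1$. By \cite[Corollary 1.3.3]{BCHM}, $W$ is birational over $\PP^1$ to a Mori fibre space $V'\to S'$ with a morphism $S'\to\PP^1$. The function $t_1/t_2$ comes from $S'$ and is not constant on the fibres of $\pi$, so $V\dashrightarrow V'$ is not fibre-wise. The general fibre of $V'/S'$ is rationally connected by \cite{Zh}. The base $S'$ is rationally connected, since $V$ is \cite{GHS}. Resolving $S'$ and $V'$, we obtain the required rationally connected fibre space. Theorem 0.3 is proved.\vspace{0.3cm}

{\bf 3.3. The mobile $K$-condition over a surface.} The modifications in Theorem 0.1 (c) are needed already for $\dim S=2$.

{\bf Example 3.1.} Let $S=\PP^1\times\PP^1$, let $h_1,h_2$ be the pull backs of a point from the two factors, and put
$$
{\cal G}=\OO(2h_1)\oplus\OO(2h_2)\oplus\OO^{\oplus(M+1)},\qquad L_1=L_2=0.
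$$
For $V$ as in Lemma 2.1 we have $-K_V=H$. Let $t_i$, $i=1,2$, be the coordinate of class $H-2h_i$. The divisor $\{t_1=0\}\subset X$ is the product of the first factor $\PP^1$ and a variety from which $H$ is pulled back. So the prime divisor $\{t_1=0\}\subset V$ is swept out by curves of degrees $0,1,0$ with respect to $H,h_1,h_2$. Thus a mobile system in $|nH+y_1h_1+y_2h_2|$ has $y_1\geqslant0$, and by symmetry $y_2\geqslant0$. The mobile $K$-condition holds.

Now blow up a point $\{x_1=x_2=0\}$, where $x_i\in H^0(S,h_i)$, and let $e$ be the exceptional curve. The strict transform of the pencil $\langle x_1^2t_1,x_2^2t_2\rangle$ is mobile of class $H-2e=-K_{V^+}-e$. By Theorem 0.1, $V/S$ is not birationally rigid.

\section{A rational fibre space with the $K$-condition}

This section contains the proof of Theorem 0.4. The variety and its singularities are described in Subsection 4.1. The $K$-condition and rationality are shown in Subsection 4.2.\vspace{0.3cm}

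{\bf 4.1. The construction.} Let $M\geqslant3$ be arbitrary. Over $\PP^1$ with the coordinates $(s:t)$ consider
$$
X=\Proj\Sym\bigl(\OO(M-1)^{\oplus2}\oplus\OO^{\oplus M}\bigr).
$$
It has the coordinates $u,v$ of class $H-(M-1)F$ and $y=(y_1,\dots,y_M)$ of class $H$. Take general forms $f(y),g(y)$ of degree $M+1$ and define $V\in|(M+1)H+F|$ by
\begin{equation}\label{e8}
s^{M^2}u^Mv+t^{M^2}uv^M+sf(y)+tg(y)=0.
\end{equation}

For $st\neq0$ the binary form in $u,v$ in (\ref{e8}) has no multiple factors. So the singular points of the fibre are the points with $u=v=0$ at which $\{sf+tg=0\}\subset\PP^{M-1}$ is singular. They are isolated, and a general fibre has none. The variety $V$ is non-singular at these points, because its section by $u=v=0$ is the non-singular total space of the pencil $sf+tg$. The general fibre is a non-singular hypersurface of degree $M+1$ in $\PP^{M+1}$. All such hypersurfaces are birationally superrigid, see \cite{Kol} for the proof and its history.

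The fibre $F_0=\{u^Mv+f(y)=0\}$ over $t=0$ has one singular point, with the local equation $u^M+f(y)=0$. This is an isolated quasi-homogeneous singularity, and the sum of its normalized weights is $\frac1M+\frac M{M+1}>1$. So it is rational \cite{Fl}, and hence canonical. By inversion of adjunction \cite[Theorem 5.50]{KM} the pair $(V,F_0)$ is purely log terminal near $F_0$. For every exceptional divisor $E$ with the centre in $F_0$ this gives
$$
a(E,V)>\ord_EF_0-1\geqslant0.
$$
The fibre over $s=0$ is symmetric.

Thus $V$ is terminal and has at most two singular points. They are hypersurface singularities of dimension $M+1\geqslant4$, so $V$ is factorial \cite[XI, 3.14]{SGA}. All fibres are hypersurfaces with isolated singularities, hence irreducible and reduced. By the Lefschetz theorem for the generic fibre, $\Pic V={\mathbb Z}H\oplus{\mathbb Z}F$. Adjunction gives
$$
-K_V=H-(2M-3)F.
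$$
So $V/\PP^1$ is a Fano-Mori fibre space.\vspace{0.3cm}

{\bf 4.2. The $K$-condition and rationality.} We have to show that $b\leqslant(2M-3)n$ for every prime divisor $D\sim nH-bF$. This is true for the prime divisor $\{u=0\}\sim H-(M-1)F$. On $V$ the class $H$ is nef, and
$$
(H^M\cdot F)=M+1,\qquad(H^{M+1})=(M+1)(2M-2)+1.
$$
For any other $D$ we have $(D\cdot\{u=0\}\cdot H^{M-1})\geqslant0$, that is,
$$
b\leqslant\Bigl(M-1+\frac1{M+1}\Bigr)n\leqslant(2M-3)n.
$$
The $K$-condition holds.

The sections $u'=s^{M+1}u$, $v'=t^{M+1}v$ and $y_i'=sty_i$ all have class $H+2F$. Together with $(s:t)$ they define a birational map $X\dashrightarrow\PP^1\times\PP^{M+1}$, biregular over $st\neq0$. After multiplication by $(st)^{M+1}$, the equation (\ref{e8}) becomes
$$
s\bigl((u')^Mv'+f(y')\bigr)+t\bigl(u'(v')^M+g(y')\bigr)=0.
$$
It is linear in $(s:t)$, so the projection to $\PP^{M+1}$ is birational. Hence $V$ is rational, and Theorem 0.4 is proved.

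\end{document}
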